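\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Hausdorff measure of quasicircles: a short proof]{A short proof of the Hausdorff measure bound for quasicircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prause, Tolsa and Uriarte-Tuero showed that a $K$-quasicircle has $H^{1+k^2}$-measure at most $C(K)r^{1+k^2}$ in every disk of radius $r$, where $k=(K-1)/(K+1)$. We give a short proof which needs no weighted estimates for the Beurling transform and no packing conditions. It consists in running Smirnov's Harnack argument for a translate of the Riemann map.
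\end{abstract}

\maketitle

\section{Introduction}

Let $K\geq1$ and $k=(K-1)/(K+1)$. An orientation preserving homeomorphism $f\in W^{1,2}_{\rm loc}$ of a planar domain is \emph{$K$-quasiconformal} when
\[
\bar\partial f=\mu_f\,\partial f\quad\text{a.e.},\qquad \|\mu_f\|_\infty\leq k .
\]
The function $\mu_f$ is the \emph{dilatation} of $f$, and $f$ is conformal on every open set where $\mu_f$ vanishes a.e. The curves onto which $K$-quasiconformal self-maps of the sphere $\hat\C$ send the unit circle are the \emph{$K$-quasicircles}.

Such curves can have dimension larger than one. Confirming a conjecture of Astala \cite{Ast}, Smirnov \cite{Smi} proved that the dimension never exceeds $1+k^2$. Prause, Tolsa and Uriarte-Tuero then reached the corresponding Hausdorff measure. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[\cite{PTUT}]\label{thm:main}
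Every $K$-quasicircle $\Gamma\subset\hat\C$ satisfies
\[
H^{1+k^2}(\Gamma\cap B(z,r))\leq C(K)\,r^{1+k^2}\qquad\text{for all $z\in\C$ and $r>0$.}
\]
\end{theorem}

Smirnov's method gives estimates at the exact exponent $1+k^2$ when the map is conformal on the small disks used to cover the line; see \cite[Theorem 13.3.6]{AIM}. In \cite{PTUT} this is arranged by deleting the dilatation on those disks. Restoring it is the hard part of that proof. It requires weighted bounds for the Beurling transform in the style of \cite{LSUT}, packing conditions for quasisquares, and a factorization into many maps of small dilatation. Volberg \cite{Vol} later shortened the proof of the weighted bound of \cite{LSUT}. The newer approaches to Smirnov's theorem in \cite{FRY,MY} concern dimensions rather than measures. In another direction, Ivrii \cite{Ivr}, using a theorem of Hedenmalm \cite{Hed}, showed that the maximal dimension is strictly below $1+k^2$ for small $k>0$, and he reports an observation of Prause that this extends to all $0<k<1$. That makes the measure vanish, but it lies much deeper than Theorem \ref{thm:main}.

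Our observation is that no dilatation needs to be deleted near the line. Parametrize the curve by a Riemann map $\phi$ of the upper half-plane. The image of an interval of length $2y$ centered at $x$ has diameter at most $Cy|\phi'(x+iy)|$. So it is enough to estimate the derivative of $z\mapsto\phi(z+iy)$ on $\R$, and this map is already conformal in the whole strip $|\Im z|<y$.

The other ingredients are known, and we prove them in the form needed. Section 2 contains Astala's entropy argument \cite{Ast} combined with Smirnov's symmetric Harnack inequality \cite{Smi}. In Section 3 we apply it to an explicit family of maps. This family is a variant of the symmetrization of \cite{Smi}, which was applied to Riemann maps in \cite{PS} and in \cite[Section 5]{PTUT}; deforming the conformal side by a second parameter is also the method of \cite{Pra}. In Section 4 we translate the Riemann map and deduce the theorem. The only results quoted without proof are the textbook facts listed at the start of Section 2.

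\medskip

If $K=1$ then $\Gamma$ is a circle or a line, so we fix $K>1$ and put
\[
d=1+k^2,\qquad \kappa=\frac{K^2-1}{K^2+1}=\frac{2k}{1+k^2}.
\]
Constants $C,C_0,C_1$ depend only on $K$. Disks are open, $\D$ is the unit disk, $\C_+$ is the upper half-plane, and $3B$ is the disk concentric with $B$ of three times the radius. For a function $f$ on $\C$ we write $f^*(z)=\overline{f(\bar z)}$. If $f$ is quasiconformal, then so is $f^*$, with dilatation $\mu_f^*$.

\section{Smirnov's Harnack argument}

We begin with a normalization and four standard facts, for which we refer to Chapters 2, 3 and 5 of \cite{AIM}.

\begin{defn}
In this note, a quasiconformal map $F\colon\C\to\C$ is \emph{principal} if $\mu_F=0$ a.e.\ outside $2\D$ and $F(z)=z+O(1/z)$ as $z\to\infty$.
\end{defn}

\smallskip\noindent
(A) \emph{The Beltrami equation.} Each measurable $\mu$ with $\|\mu\|_\infty<1$ is the dilatation of a unique quasiconformal map of $\C$ fixing $0$ and $1$. If $\mu=0$ outside $2\D$, it is also the dilatation of a unique principal map $F$, and if such a $\mu$ depends holomorphically (in $L^\infty$) on a parameter, then so does $F(z)$ for each $z$. If $\mu_f=\mu_g$ a.e.\ on an open set $U$, then $f\circ g^{-1}$ is conformal on $g(U)$.

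\smallskip\noindent
(B) \emph{Koebe's theorem.} If $f$ is conformal on $B=B(z,\rho)$, then
\[
\tfrac14\,\rho\,|f'(z)|\leq\dist\bigl(f(z),\partial f(B)\bigr)\leq\rho\,|f'(z)|.
\]

\smallskip\noindent
(C) \emph{Size of principal maps.} If $F$ is principal, then $F(2\D)\subset4\D$ and $\diam F(2\D)\geq4$. The inclusion is the classical consequence of the area theorem. The lower bound is the maximum principle for $(F(z)-F(-z))/z$ in $|z|>2$.

\smallskip\noindent
(D) \emph{Quasisymmetry.} If $f\colon\C\to\C$ is $K^2$-quasiconformal and $B$ is a disk with center $z$, then
\[
\diam f(3B)\leq C_0\dist\bigl(f(z),\partial f(B)\bigr).
\]
Here $C_0=2\eta(3)$, where $\eta$ is the distortion function of \cite[Theorem 3.5.3]{AIM}.

\medskip

The exponent $d$ comes from the following lemma, which isolates the computation in \cite{Smi}.

\begin{lemma}\label{lem:harnack}
Let $a_1,\dots,a_n$ be holomorphic functions without zeros in $\D$. Assume that
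\begin{itemize}
\item[(a)] $\sum_j|a_j(\zeta)|^2\leq1$ for all $\zeta\in\D$,
\item[(b)] $\sum_j|a_j(0)|\leq1$,
\item[(c)] $|a_j(-k)|=|a_j(k)|$ for all $j$.
\end{itemize}
Then $\sum_j|a_j(k)|^d\leq1$.
\end{lemma}

\begin{proof}
Put $S=\sum_j|a_j(k)|^d$, $p_j=|a_j(k)|^d/S$ and $\cE=-\sum_jp_j\log p_j$, and consider the harmonic function
\[
u(\zeta)=\sum_jp_j\log\frac{p_j}{|a_j(\zeta)|^2}.
\]
By Jensen's inequality, $\sum_jp_j\log(p_j/q_j)\geq0$ whenever $q_j>0$ and $\sum_jq_j\leq1$. Hence (a) gives $u\geq0$, and (b) gives
\[
u(0)=\cE+2\sum_jp_j\log\frac{p_j}{|a_j(0)|}\geq\cE .
\]
The even part of $u$ has the form $v(\zeta^2)$, with $v$ harmonic and nonnegative in $\D$. We have $v(0)=u(0)$, and $v(k^2)=u(k)$ by (c). Harnack's inequality for $v$ therefore yields
\[
u(k)\geq\frac{1-k^2}{1+k^2}\,u(0)\geq\Bigl(\frac2d-1\Bigr)\cE .
\]
But substituting $|a_j(k)|^2=(p_jS)^{2/d}$ in the definition of $u$, we get
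\[
u(k)=\Bigl(\frac2d-1\Bigr)\cE-\frac2d\log S .
\]
Thus $S\leq1$.
\end{proof}

\section{Estimates for maps conformal across the real line}

\begin{proposition}\label{prop:strip}
Let $y>0$, and let $\psi$ be a principal $K^2$-quasiconformal map which is conformal in $\{\Im z>-y\}$. If the disks $B(x_j,y)\subset2\D$, $1\leq j\leq n$, are pairwise disjoint and have real centers, then
\[
\sum_j\bigl(y\,|\psi'(x_j)|\bigr)^d\leq16^d .
\]
\end{proposition}

\begin{proof}
Let $\nu=\mu_\psi$, so that $\|\nu\|_\infty\leq\kappa$. The supports of $\nu$ and $\nu^*$ lie on opposite sides of the strip $|\Im z|<y$. For $\zeta\in\D$ set
\[
\mu_\zeta=\frac{m(\zeta)\,\nu+m(-\zeta)\,\nu^*}{\kappa},\qquad\text{where}\quad m(\zeta)=\frac{k+\zeta}{1+k\zeta}.
\]
Since the supports are disjoint and $m(\D)=\D$, we have $\|\mu_\zeta\|_\infty<1$. Let $F_\zeta$ be the principal map with dilatation $\mu_\zeta$. As $m(k)=\kappa$ and $m(-k)=0$, we have $F_k=\psi$. Also $\mu_\zeta^*=\mu_{-\bar\zeta}$, so uniqueness gives $F_\zeta^*=F_{-\bar\zeta}$. In particular,
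\begin{equation}\label{eq:sym}
F_0(\R)\subset\R\qquad\text{and}\qquad F_{-k}=F_k^* .
\end{equation}

Every $F_\zeta$ is conformal in the strip, and hence on each $B(x_j,y)$. The functions
\[
a_j(\zeta)=\frac{y}{16}\,F_\zeta'(x_j)
\]
therefore have no zeros. They are holomorphic in $\D$ by (A) and Cauchy's formula, since $|F_\zeta|<4$ on $2\D$ by (C).

We check the hypotheses of Lemma \ref{lem:harnack}. By (B), the disk with center $F_\zeta(x_j)$ and radius $4|a_j(\zeta)|$ lies in $F_\zeta(B(x_j,y))$. So for each $\zeta$ these $n$ disks are pairwise disjoint and contained in $4\D$. Adding their areas gives (a). For $\zeta=0$ their centers are real by \eqref{eq:sym}, so they cut disjoint intervals of lengths $8|a_j(0)|$ out of $(-4,4)$. This gives (b). Finally, (c) follows from the second identity in \eqref{eq:sym}. The lemma now gives $\sum_j|a_j(k)|^d\leq1$, which is the assertion.
\end{proof}

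\section{Translating the Riemann map}

We first bound the measure of an arc in terms of its chord.

\begin{proposition}\label{prop:arc}
Let $\phi\colon\C\to\C$ be $K^2$-quasiconformal and conformal in $\C_+$. Then for all real $a<b$,
\[
H^d\bigl(\phi([a,b])\bigr)\leq\bigl(4C_0^3\,|\phi(b)-\phi(a)|\bigr)^d .
\]
\end{proposition}

\begin{proof}
After affine changes in the source and the target, we may assume that $[a,b]=[-1,1]$ and $|\phi(1)-\phi(-1)|=1$. Let $n\geq1$ and $y=1/n$. Divide $[-1,1]$ into $n$ intervals $I_j$ of length $2y$, with midpoints $x_j$, and put $z_j=x_j+iy$. The map $\phi$ is conformal on $B(z_j,y)$, and $I_j\subset B(z_j,3y)$. So (D) and (B) give
\begin{equation}\label{eq:arc}
\diam\phi(I_j)\leq C_0\,y\,|\phi'(z_j)| .
\end{equation}

The translate $\Phi(z)=\phi(z+iy)$ is conformal in $\{\Im z>-y\}$. To normalize it, let $\psi$ be the principal map with dilatation $\chi_{2\D}\,\mu_\Phi$. Then $\psi$ satisfies the hypotheses of Proposition \ref{prop:strip}, and $h=\Phi\circ\psi^{-1}$ is conformal on $\psi(2\D)$.

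Let us bound $h'$ at $\psi(x_j)$. Set $U_j=\psi(B(x_j,1))$. Since $B(x_j,1)\subset2\D\subset B(x_j,3)$, the map $h$ is holomorphic on $U_j$, and by (C) and (D),
\[
\dist\bigl(\psi(x_j),\partial U_j\bigr)\geq4/C_0 .
\]
Moreover $h(U_j)=\phi(B(z_j,1))\subset\phi(B(-1,6))$. Applying (D) to the disk $B(-1,2)$, whose boundary contains $1$, we get
\[
\diam h(U_j)\leq C_0\,|\phi(1)-\phi(-1)|=C_0 .
\]
Cauchy's estimate gives $|h'(\psi(x_j))|\leq C_0^2/4$, and so by the chain rule
\begin{equation}\label{eq:chain}
|\phi'(z_j)|=|\Phi'(x_j)|\leq\tfrac14\,C_0^2\,|\psi'(x_j)| .
\end{equation}

The disks $B(x_j,y)$ are pairwise disjoint and lie in $\D$. From \eqref{eq:arc}, \eqref{eq:chain} and Proposition \ref{prop:strip} we conclude that
\[
\sum_j\bigl(\diam\phi(I_j)\bigr)^d\leq\bigl(4C_0^3\bigr)^d .
\]
The sets $\phi(I_j)$ cover $\phi([-1,1])$, and by uniform continuity their largest diameter tends to $0$ as $n\to\infty$. The proposition follows.
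\end{proof}

It remains to parametrize a quasicircle by such a map $\phi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\infty\in\Gamma$. Precomposing with a M\"obius map, we can write $\Gamma\setminus\{\infty\}=f(\R)$ with $f\colon\C\to\C$ a $K$-quasiconformal map. We use the usual reflection construction, as in \cite{Smi}. Let $g$ fix $0$ and $1$ and have dilatation $\mu_f$ in $\C_+$ and $\mu_f^*$ in the lower half-plane. By uniqueness $g^*=g$, so $g(\R)=\R$. As $g$ fixes $0$ and $1$ and preserves orientation, $g(\C_+)=\C_+$. Hence $\phi=f\circ g^{-1}$ is $K^2$-quasiconformal, conformal in $\C_+$, and $\phi(\R)=f(\R)$.

The set of $x\in\R$ with $|\phi(x)-z|\leq r$ is compact, and we may assume that it has at least two points. If $a$ and $b$ are its minimum and maximum, then $\Gamma\cap B(z,r)\subset\phi([a,b])$ and $|\phi(b)-\phi(a)|\leq2r$. Proposition \ref{prop:arc} gives
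\begin{equation}\label{eq:line}
H^d(\Gamma\cap B(z,r))\leq C_1r^d,\qquad C_1=(8C_0^3)^d .
\end{equation}

Now suppose that $\Gamma\subset\C$, and let $D=\diam\Gamma$. If $r\leq D/4$, choose $w\in\Gamma$ with $s=|w-z|\geq D/2\geq2r$, and let $T(\xi)=s^2/(\xi-w)$. On $B(z,r)$ we have $s/2\leq|\xi-w|\leq3s/2$, and therefore
\[
\tfrac49\,|\xi-\xi'|\leq|T(\xi)-T(\xi')|\leq4\,|\xi-\xi'|\qquad\text{for }\xi,\xi'\in B(z,r).
\]
Since $T(\Gamma)$ is a $K$-quasicircle through $\infty$, it satisfies \eqref{eq:line}. Thus
\[
H^d(\Gamma\cap B(z,r))\leq(9/4)^d\,H^d\bigl(T(\Gamma)\cap B(T(z),4r)\bigr)\leq9^dC_1r^d .
\]
If $r>D/4$, enclose $\Gamma$ in a square of side $D$ and cover this square by nine disks of radius $D/4$. The previous estimate, applied to each of them, gives $H^d(\Gamma)\leq9^{d+1}C_1r^d$.
\end{proof}

\end{document}
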